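\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{probn}{Problem}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\fA{{\mathfrak A}}
\def\fD{{\mathfrak D}}
\def\fS{{\mathfrak S}}
\def\rH{{\mathrm H}}
\def\Aut{\mathrm{Aut}}
\def\Cl{\mathrm{Cl}}
\def\Hom{\mathrm{Hom}}
\def\Pic{\mathrm{Pic}}
\def\Sing{\mathrm{Sing}}

\begin{document}

\title[Linearizable actions on cubic threefolds]{Linearizable actions on cubic threefolds with isolated singularities}
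\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify linearizable actions of finite groups on all rational cubic threefolds with isolated singularities, except for two explicit nonnodal cubics. The main tool is an obstruction comparing the torsion of the intermediate Jacobian with that of a fixed elliptic curve. We also show that $\mathsf G_2\times\bG_m$ is a Cayley group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\bP^4$ be a singular cubic threefold over an algebraically closed field of characteristic zero. Throughout, $X$ has isolated singularities and is not a cone, so it is rational. The action of a finite group $G\subseteq\Aut(X)$ is {\em linearizable} if $X$ is $G$-birational to the projectivization of a four-dimensional representation of $G$. We study a question of Cheltsov, Tschinkel, and Zhang \cite{CTZ}:

\begin{probn}
For which pairs $(X,G)$ is the action linearizable?
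\end{probn}

For nodal cubics, many cases are decided in \cite{Segre,CTZ}, and six families are left open. One of them, the $\fA_5$-action on a 5-nodal cubic, was settled by Pinardin and Zhang \cite{PZ}. Kresch, Tanimoto, and Tschinkel obstructed one kind of $C_3$-action on 3-nodal cubics \cite{KTT}. Nonnodal cubics are studied in \cite{CMTZ}. In several families, the results of \cite{CTZ,CMTZ} rest on specialization and cover only very general members.

We solve the problem for every $X$, factorial or not, other than
$$
X_1=\{x_1x_2x_3=x_4^3+x_5^3\},\qquad X_2=\{x_1x_2x_3=x_4x_5(x_1+x_2+x_3)\}.
$$
Let $\omega$ be a primitive cube root of unity. The {\em type} of an automorphism of $\bP^4$ is the list of its eigenvalues, up to a common scalar.

\begin{theo}
\label{theo:main}
Suppose that $X\not\simeq X_1,X_2$. The $G$-action on $X$ is linearizable if and only if one of the following holds:
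\begin{enumerate}
\item $G$ fixes a singular point of $X$;
\item $G$ preserves a plane in $X$ and a line in $X$ disjoint from it;
\item $X$ is cut out by the determinant under a $G$-equivariant linear embedding $\bP^4\subset\bP(\Hom(A,B))$, for some three-dimensional representations $A,B$ of $G$;
\item $G$ has an orbit of three singular points, and no element of type $(1,1,1,\omega,\omega^2)$ permutes them cyclically;
\item $X$ has exactly five singular points, and $G$ does not contain $\fA_5$;
\item $X$ is the Segre cubic, and $G$ lies in a subgroup $\fS_5\subset\fS_6$ that preserves no hyperplane.
\end{enumerate}
\end{theo}

This finishes the nodal case. As in \cite{CTZ}, let $s$ be the number of nodes, $d=\mathrm{rk}\,\Cl(X)-1$ the defect, and $p$ the number of planes. In the five families that remained, the answer is the following.

\begin{coro}
\label{coro:nodal}
Suppose that $X$ is nodal and that $G$ fixes no node.
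\begin{itemize}
\item $s=3$: the action is linearizable if and only if no element of type $(1,1,1,\omega,\omega^2)$ permutes the nodes cyclically.
\item $s=4$, $d=0$: the action is not linearizable.
\item $s=6$, $p=0$: the action is linearizable if and only if $G$ acts on the nodes by even permutations and $9\nmid|G|$.
\item $s=6$, $p=3$: the action is linearizable if and only if $G$ preserves each plane, contains a reflection, and has order at most $4$.
\item $s=9$: the action is linearizable if and only if $G$ has no element of type $(1,1,1,\omega,\omega^2)$.
\end{itemize}
\end{coro}

Thus the conjecture of \cite{CTZ} on 4-nodal cubics is true. The conjecture that a linearizable action on a 3-nodal cubic fixes a node is false. The actions of $\fD_6$, $\fS_3$, $\fS_3'$ on 9-nodal cubics left open there are linearizable; here $\fD_n$ has order $2n$.

A connected linear algebraic group is {\em Cayley} if it is birational to its Lie algebra, equivariantly for conjugation. The group $\mathsf G_2$ is not Cayley \cite{Isk}, while $\mathsf G_2\times\bG_m^2$ is \cite{LPR}. The $\fD_6$-action settles the intermediate case, which is asked about in \cite{Isk}:

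\begin{coro}
\label{coro:Cayley}
The group $\mathsf G_2\times\bG_m$ is Cayley.
\end{coro}

The main difficulty comes from elements of order $2$ or $3$ that fix an elliptic curve $F$ and act trivially on a one-dimensional intermediate Jacobian $E$. The invariants of \cite{CKK,KTT} compare fixed curves of genus at least $2$ with factors of the intermediate Jacobian. We extend this count to genus one using equivariant cohomology, in the spirit of the torsor obstructions of \cite{HT,CTT}. The count still says nothing when $E\simeq F$. Proposition~\ref{prop:level} shows that a linearization forces an isomorphism $E\simeq F$ with prescribed effect on torsion points, and this can be excluded for every member of a family.

We do not classify the actions on $X_1$ and $X_2$. The statement of Theorem~\ref{theo:main} fails for both, see Remark~\ref{rema:exceptions}.

\section{Obstructions to linearizability}
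\label{sect:obstructions}

We may work over $\bC$. The $G$-action on $X$ comes from a linear action on $\bP^4$ \cite[Section 2]{CTZ}. We use the no-name lemma: over a base with generically free action, a $G$-vector bundle is generically trivial. In particular, if $U$ is a representation and $G$ acts faithfully on $\bP(U)$, then $\bP(U)\times\bP^r$, with trivial action on $\bP^r$, is linearizable.

In this section, $Y$ is a smooth projective rational threefold with a faithful $G$-action. Cohomology has integral coefficients unless indicated.

\subsection*{Classical obstructions}
If the action is linearizable, then (see \cite[Section 2]{CTZ}):
\begin{itemize}
\item every abelian subgroup has a fixed point;
\item every $G$-invariant class in $\Pic(Y)$ admits a $G$-linearization;
\item $\rH^1(H,\Pic(Y))=\rH^1(H,\Pic(Y)^\vee)=0$ for all $H\subseteq G$.
\end{itemize}

\subsection*{Intermediate Jacobians}
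The Hodge structure $\rH^3(Y)$ is principally polarized by minus the cup product. It is uniquely an orthogonal sum of indecomposable ones \cite{CG}, which we call its {\em factors}. For $g\in G$, let $\Lambda_g\subseteq\rH^3(Y)$ be the image of the equivariant cohomology $\rH^3_{\langle g\rangle}(Y)$. If $Y'\to Y$ is the blowup of a smooth $G$-stable curve $Z$, there are compatible decompositions
\begin{equation}
\label{eqn:blowup}
\rH^3(Y')=\rH^3(Y)\oplus\rH^1(Z),\quad
\rH^3_{\langle g\rangle}(Y')=\rH^3_{\langle g\rangle}(Y)\oplus\rH^1(Z/\langle g\rangle).
\end{equation}
Blowups of points change neither group. By equivariant weak factorization \cite{AKMW}, a linearization is a composition of such blowups and their inverses, with $G$-irreducible centers.

\begin{lemm}
\label{lemm:IJ}
Suppose that the action is linearizable and that $\rH^3(Y)$ has exactly one factor. Then there are a curve $C$ with a $G$-action and an equivariant polarized Hodge isomorphism $\rH^3(Y)\simeq\rH^1(C)$ taking each $\Lambda_g$ to $\rH^1(C/\langle g\rangle)$.

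If moreover $\rH^3(Y)$ has rank $2$ and $g$ acts on it by $-1$, then $\Lambda_h=\rH^3(Y)$ for all $h\in\langle g^2\rangle$.
\end{lemm}

\begin{proof}
Follow the factor along a factorization until it is removed by a blowdown, and let $C$ be the center. An automorphism of a genus one curve acting by $-1$ on $\rH^1$ is an involution.
\end{proof}

\subsection*{Fixed elliptic curves}
Let $\nu\in G$ have prime order. Call a factor {\em special} if it has rank $2$ and lies in $\Lambda_\nu$. By \eqref{eqn:blowup}, a component $C$ of the center of a blowup contributes a special factor exactly when $C$ has genus one and is pointwise fixed by $\nu$. In that case the effect on $Y^\nu$ depends on the weights $a,b$ of $\nu$ on the normal bundle:
\begin{itemize}
\item[(i)] if one weight is zero, then $C$ lies in a fixed surface, and a copy of $C$ appears as a new component;
\item[(ii)] if $a=b$, then $C$ is replaced by a ruled surface over $C$;
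\item[(iii)] otherwise, $C$ is replaced by two copies of $C$.
\end{itemize}
No other center creates or destroys a component of $Y^\nu$ that is a genus one curve or is birationally ruled over one.

\begin{lemm}
\label{lemm:parity}
Suppose that the action is linearizable and $\langle\nu\rangle$ is normal in $G$. Let $\theta$ be a character of $G$. Count the $G$-stable special factors with character $\theta$ on $\rH^{2,1}$, together with the $G$-stable genus one components of $Y^\nu$ with character $\theta$ on $\rH^{1,0}$. The total is even.
\end{lemm}

\begin{proof}
It is zero on $\bP^3$, and changes by $0$ or $2$ in each of (i)--(iii). In (iii), the two new curves are either both $G$-stable or exchanged.
\end{proof}

\subsection*{Level structures}
For the rest of this section, $G=\langle\nu\rangle$ has order $p\in\{2,3\}$. Fix a generator $u$ of $\rH^2(BG)=\bF_p$. For a component $R$ of $Y^G$, define
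$$
\rho_R\colon\rH^3_G(Y)\to\rH^1(R,\bF_p)
$$
by restricting to $R\times BG$, reducing modulo $p$, and taking the coefficient of $u$.

\begin{prop}
\label{prop:level}
Suppose that the action is linearizable.
\begin{enumerate}
\item If all components of $Y^G$ are rational, then no factor is special.
\item If $Y^G$ consists of a genus one curve $F$ and rational components, then there is a map $\psi\colon\rH^1(F)\to\rH^3_G(Y)$ which induces a Hodge isomorphism onto a factor of $\rH^3(Y)$, and such that $\rho_F\psi$ is reduction modulo $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\rH^3_G(\bP^3)=0$, formula \eqref{eqn:blowup} shows that $\rH^3_G\to\rH^3$ is injective on every model. We regard it as an inclusion.

{\em Step 1: a pairing.} For $x,y\in\rH^3_G(Y)$, put
$$
\beta(x,y)=\int_Y x\cdot y\cdot c_1^G(Y)\in\rH^2(BG)=\bF_p.
$$
This is unchanged by pullback to a blowup, because the class of the exceptional divisor pushes forward to zero. For a special factor $A$, the polarization identifies $\beta(x,-)|_A$ with an element $\beta_A(x)\in A/p$.

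Suppose that $A=\rH^1(C)$ is created by blowing up $C$, and that $x$ is a pullback. Since $c_1$ has degree one on the fibers of the exceptional divisor, the projection formula gives $\beta(x,a)=\pm\int_C x|_C\cdot a$ for $a\in\rH^1(C)$. Hence
\begin{equation}
\label{eqn:beta}
\beta_A(x)=\pm\rho_C(x).
\end{equation}

{\em Step 2: an invariant.} Fix a lattice $M$. Consider the free abelian group on isomorphism classes $[H,\varphi]$, where $H$ is the Hodge structure of an elliptic curve and $\varphi\in\Hom(M,H/p)$. Note that $[H,\varphi]=[H,-\varphi]$. For $m\colon M\to\rH^3_G(Y)$, put
$$
I(Y,m)=\sum_A[A,\beta_Am]-\sum_C[\rH^1(C),\rho_Cm]-2\sum_S[\rH^1(S),\rho_Sm].
$$
Here $A$ runs over the special factors, $C$ over the components of $Y^G$ that are genus one curves, and $S$ over those birationally ruled over a genus one curve.

Pull $m$ back to a blowup. The terms of old factors and of surviving components do not change. If the center is a fixed genus one curve $C$, then by \eqref{eqn:beta} every term created or destroyed is a multiple of $[\rH^1(C),\rho_Cm]$. Its coefficient changes by $1-1$ in case (i), and by $1+1-2$ in cases (ii) and (iii). So $I$ is unchanged.

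In particular, $I(Y,0)=I(\bP^3,0)=0$. This proves (1). In case (2), it shows that $Y$ has exactly one special factor $A_0$.

{\em Step 3: the level structure.} Let $m$ be the inclusion of $M=A_0$. The localization formula gives
$$
\int_Yx\cdot y\equiv\pm\int_F\rho_F(x)\cdot\rho_F(y)\pmod p,
$$
since $\rH^3_G$ vanishes on the rational components. As $A_0$ is unimodular, $\rho_Fm\ne0$.

Follow a factorization from $Y$ to the first model $Y'$ from which $A_0$ is removed, by contracting a divisor $E$ to a fixed genus one curve $C$. Up to that point $m$ is compatible with all pullbacks, so $I(Y,m)=I(Y',m)$. The terms of $A_0$ on the two sides agree. After cancelling them, the left side is $-[\rH^1(F),\rho_Fm]$. Factors contribute with positive sign. Hence
$$
[\rH^1(F),\rho_Fm]=[\rH^1(R),\rho_Rm]
$$
for some component $R$ of $(Y')^G$.

On $Y'$, the class $m(a)$ is the Gysin image from $E$ of $a\in\rH^1(C)$. If $R\not\subset E$, then $R$ is disjoint from $E$ or is a fixed surface transversal to it. In both cases $m(a)|_R$ does not involve $u$, so $\rho_Rm=0$. Therefore $R\subseteq E$. Then $\rH^1(R)=\rH^1(C)$ and $m(a)|_R=a\cdot c_1^G(\cO(E))|_R$, so $\rho_Rm$ is multiplication by the weight of $\cO(E)$ along $R$, which is $\pm1$. This proves (2).
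\end{proof}

\subsection*{Cylinder maps}
We write $\dagger$ for adjoints with respect to the polarizations.

\begin{lemm}
\label{lemm:cylinder}
Let $Y^G$ consist of a genus one curve $F$ and rational components. Let $T$ be a smooth irreducible projective curve, and let $\Phi\colon\rH^3(Y)\to\rH^1(T)$ and $\delta\colon\rH^1(F)\to\rH^1(T)$ be morphisms of Hodge structures such that
\begin{itemize}
\item $\Phi\equiv\delta\rho_F\pmod p$ on $\rH^3_G(Y)$;
\item $\delta^\dagger\delta=p(p-1)$;
\item $\Phi\Phi^\dagger=pe$, for an orthogonal projector $e$ with $e\delta=0$.
\end{itemize}
Then the action is not linearizable.
\end{lemm}

\begin{proof}
Otherwise, take $\psi$ from Proposition~\ref{prop:level} and put $\gamma=\Phi\psi$. Since $\psi\psi^\dagger$ is an orthogonal projector, $\gamma\gamma^\dagger\le pe$. So $\delta^\dagger\gamma=0$, and $n=\gamma^\dagger\gamma$ is an integer with $0\le n\le p$. The morphism $v=(\gamma-\delta)/p$ is integral, so
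$$
v^\dagger v=\frac{n+p(p-1)}{p^2}
$$
is an integer. Hence $n=p$ and $v^\dagger v=1$. The Jacobian of $T$ thus has a principally polarized elliptic factor, which forces $T$ to have genus one. But $\gamma$ and $\delta$ have nonzero orthogonal images, a contradiction.
\end{proof}

We obtain $\Phi$ from the usual cylinder construction, cf.\ \cite{CG,Kanev}. Let $Y\to\bP^1$ be a $G$-invariant morphism and $T\to\bP^1$ a finite cover. Let $\Gamma_t$, for general $t\in T$, be a family of $G$-stable divisors in the corresponding fibers. Let $W$ be an equivariant resolution of the closure of this family, with maps $r\colon W\to T$ and $i\colon W\to Y$. Put $\Phi=r_*i^*$, counting components with multiplicities. Then $\Phi^\dagger=-i_*r^*$, and $\Phi\Phi^\dagger$ is induced by the correspondence
\begin{equation}
\label{eqn:incidence}
t\mapsto-\sum_{t'}(\Gamma_t\cdot\Gamma_{t'})\,t'.
\end{equation}
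Here $t'$ runs over the points with the same image in $\bP^1$ as $t$, and intersections are taken in the fiber. Suppose that the horizontal fixed curves of $W$ are sections, with normal weights $w_j$, giving maps $s_j\colon T\to Y^G$. Localization on $W$ yields
\begin{equation}
\label{eqn:localization}
\Phi(x)\equiv\sum_jw_j^{-1}s_j^*\rho(x)\pmod p,\qquad x\in\rH^3_G(Y).
\end{equation}

\begin{prop}
\label{prop:involution}
An involution of $X$ of type $(1,1,1,-1,-1)$ that fixes no singular point is not linearizable.
\end{prop}

\begin{proof}
Every plane in $X$ passes through a singular point, so $X$ does not contain the fixed plane. Hence $X$ is given by $f(x)+q_x(y)=0$, where $x\in\bC^3$ and $q_x$ is a binary quadratic form depending linearly on $x$. The fixed locus consists of the line $\ell=\{x=0\}$ and the plane cubic $F=\{f=0\}$. As $X$ is smooth along both, $F$ is smooth and the $q_x$ have no common zero.

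The form $q_x$ is irreducible over $\bC(F)$. Otherwise its zeros would give two nonconstant maps $F\to\bP^1$ with degrees adding up to at most $3$. So $q_x(y)=0$ defines an irreducible double cover $\pi\colon T\to F$, with involution $\tau$. It parametrizes invariant lines $\Gamma_t$ joining $F$ to $\ell$.

Projection from $\ell$ is a conic bundle over $\bP^2$. Compose it with projection from a general point. Blowing up $\ell$ and one smooth conic, and resolving the singular points, we obtain $Y\to\bP^1$ in which $F$ is the only irrational fixed component. The curve $\Gamma_t+\Gamma_{\tau t}$ is a degenerate conic, so \eqref{eqn:incidence} gives $\Phi\Phi^\dagger=1-\tau$. By \eqref{eqn:localization}, $\Phi\equiv\pi^*\rho_F$. Apply Lemma~\ref{lemm:cylinder} with $\delta=\pi^*$.
\end{proof}

\section{Two singular points}
\label{sect:two}

\subsection*{Standard form}
Suppose that $G$ preserves a pair $\{p_1,p_2\}\subseteq\Sing(X)$, and let $\chi\colon G\to\{\pm1\}$ be the sign of its action on the pair. Other singular points are allowed. As in \cite[Section 3]{CTZ}, $X$ is given by
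$$
x_1x_2x_3+x_1q_1+x_2q_2+f_3=0,
$$
with $q_i\in\bC[x_4,x_5]$ and $f_3\in\bC[x_3,x_4,x_5]$, and $G$ acts monomially on $x_1,x_2$. With $z_1=x_1x_3+q_2$ and $z_2=x_2x_3+q_1$, this becomes
$$
z_1z_2=h,\qquad h=q_1q_2-x_3f_3.
$$
The group $G$ acts on $\bP^2_{x_3,x_4,x_5}$, preserving the line $L=\{x_3=0\}$ and the reduced quartic $D=\{h=0\}$. The equations show the following.
\begin{itemize}
\item The class group of $X\setminus\{x_3=0\}$ is generated by the divisors $\{z_1=0\}$ over the components of $D$ other than $L$. The only relation is that their sum is zero.
\item Singular points of $X$ with $x_3\ne0$ correspond bijectively to the points of $\Sing(D)\setminus L$.
\item Any further singular point other than $p_1,p_2$ lies over a common zero of $q_1,q_2,f_3$ on $L$. Such zeros are exactly the common zeros of $q_1,q_2$ on $L$ at which $D$ is singular. The plane over such a zero lies in $X$.
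\end{itemize}

\subsection*{Conic bundle}
Let $B\to\bP^2$ be the sequence of blowups in the canonical resolution of the double plane branched in $D$. The new branch curve $\Delta=\{h'=0\}\in|\cL^2|$ is smooth, and consists of the normalization $\widetilde D$ and rational curves. Then
$$
Y=\{z_1z_2=h'z_0^2\}\subset\bP_B(\cL\oplus\cL\oplus\cO)
$$
is a smooth $G$-model of $X$. Projection to $(z_0:z_1)$ presents $Y$ as the blowup of a $\bP^1$-bundle over $B$ along a copy of $\Delta$, equivariantly for $\ker\chi$. The other elements exchange the components of the degenerate fibers, whose cylinder maps add up to zero. Hence
\begin{equation}
\label{eqn:conic}
\rH^3(Y)=\rH^1(\widetilde D)\otimes\chi,\qquad
\Lambda_g=\rH^1(\widetilde D/\langle g\rangle)\ \text{ for }g\in\ker\chi.
\end{equation}

\begin{prop}
\label{prop:two}
Let $g$ have $2$-power order and exchange $p_1,p_2$. If $D$ is irreducible and $g$ fixes none of its singular points, then the action of $\langle g\rangle$ is not linearizable.
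\end{prop}

\begin{proof}
If $D$ is smooth, we argue as in \cite{CTZ}. It is not hyperelliptic, so by \eqref{eqn:conic} the action of $g$ on $\rH^3(Y)$ is not induced by an automorphism of $D$. Lemma~\ref{lemm:IJ} and the Torelli theorem apply.

Otherwise $D$ has exactly two singular points, exchanged by $g$, and $\widetilde D$ has genus one. Also, $g$ fixes no singular point of $X$. A reflection exchanging $p_1,p_2$ acts trivially on $\bP^2$. So if $g$ is an involution, Proposition~\ref{prop:involution} applies.

Assume that $g^2\ne1$, and let $\nu$ be the involution in $\langle g^2\rangle$. Since $q_1q_2\ne0$, the group $\ker\chi$ acts faithfully on $\bP^2$. The element $g^2$ fixes pointwise the line $\{y=0\}$ through the singular points of $D$. So $\nu$ acts by $y\mapsto-y$, and
$$
h=cy^4+y^2h_2+h_0^2,
$$
with $h_0,h_2$ binary quadratic forms. We have $c\ne0$, since there is no third singular point. If $h_2$ vanished at one zero of $h_0$, it would vanish at both, and $D$ would be reducible. So the singular points are nodes whose branches are exchanged by $\nu$.

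Thus $\langle g\rangle$ acts freely on $\widetilde D$, hence by translations. By \eqref{eqn:conic}, $g$ acts on $\rH^3(Y)$ by $-1$ and $\Lambda_\nu\ne\rH^3(Y)$. Apply Lemma~\ref{lemm:IJ}.
\end{proof}

\section{Three singular points}
\label{sect:three}

From now on, $X\not\simeq X_1,X_2$. In this section, $G$ fixes no singular point and has an orbit $\{p_1,p_2,p_3\}\subseteq\Sing(X)$.

\subsection*{Standard form}
The three points span a plane. If it were contained in $X$, it would meet the singular locus in the intersection of two conics, whose fourth point would be $G$-fixed. So, as in \cite[Section 4]{CTZ}, $X$ is given by
\begin{equation}
\label{eqn:three}
x_1x_2x_3+q_1x_1+q_2x_2+q_3x_3+f=0,\qquad q_i,f\in\bC[x_4,x_5].
\end{equation}
The group $G$ acts monomially on $x_1,x_2,x_3$, and linearly on $\bP^1_{x_4,x_5}=\bP(U)$. All $q_i$ are nonzero, since $X\not\simeq X_1$.

Over the generic point of $\bP^1$, equation \eqref{eqn:three} defines a divisor of tridegree $(1,1,1)$ in $(\bP^1)^3$. Its discriminant $f^2+4q_1q_2q_3$ is nonzero, as otherwise $X$ would be singular along a curve. So it is a smooth Del Pezzo surface of degree $6$.

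Let $N$ be the kernel of the $G$-action on $\bP^1$. The only possible nontrivial element of $N$ fixing each $p_i$ is
$$
\nu\colon(x_1,\dots,x_5)\mapsto(-x_1,-x_2,-x_3,x_4,x_5),
$$
and it requires $f=0$. An element permuting the $p_i$ cyclically has type $(1,1,1,\omega,\omega^2)$ if and only if it has order $3$ and lies in $N$. The image of $N$ in $\fS_3$ is normal in a transitive group. So condition (4) holds for this orbit exactly when $N\subseteq\langle\nu\rangle$.

\subsection*{Linearization}

\begin{prop}
\label{prop:three-linear}
If $N\subseteq\langle\nu\rangle$, the action is linearizable. If $N=\langle\nu\rangle$, then $X$ is $G$-birational to $U'\times\bA^1$, for a faithful two-dimensional representation $U'$ and trivial action on $\bA^1$.
\end{prop}

\begin{proof}
By Tsen's theorem, $K=\bC(\bP^1)^G$ is a $C_1$-field. If $N=1$, the generic fiber descends to a sextic Del Pezzo surface over $K$, which has a point and is therefore $K$-rational. So $X$ is $G$-birational to $\bP(U)\times\bP^2$, which is linearizable.

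Let $N=\langle\nu\rangle$, so that $f=0$. View $x_1,x_2,x_3$ as fiber coordinates on a $G$-vector bundle $\cV$ over $\bP^1$. Since the action is monomial, $y_i=1/x_i$ defines an equivariant birational map to $\cV^\vee$. It takes $X$ to
$$
\Theta(y)=-1,\qquad\Theta=q_1y_2y_3+q_2y_1y_3+q_3y_1y_2.
$$
The group $N$ acts trivially on the conic $\{\Theta=0\}$, which thus descends to $K$ and has a $K$-point. This point is a $G$-stable isotropic line subbundle $\cJ\subset\cV^\vee$. As $\Theta$ is affine linear along $\cJ$, projection maps $X$ birationally onto the total space of $\cE=\cV^\vee/\cJ$.

Either $U$, or its twist by the character of the cubic form, is a representation $U'$ on which $\nu$ acts by $-1$. Linearize $\cO(-1)$ by means of $U'$. Then $N$ acts trivially on $\cE(1)$, so $\cE$ is generically isomorphic to $\cO(-1)^{\oplus2}$. Its total space is $G$-birational to $U'\times\bA^1$.
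\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:Cayley}]
Let $\mathsf T=\{t_1t_2t_3=1\}$ be the maximal torus of $\mathsf G_2$. The Weyl group $\fD_6=\fS_3\times C_2$ acts by permutations and inversion. By \cite[Section 3]{LPR}, it suffices to show that $\mathsf T\times\bA^1$ is $\fD_6$-birational to $\mathrm{Lie}(\mathsf T)\times\bA^1$. Consider the 9-nodal cubic
$$
X=\Big\{x_1x_2x_3=y_1y_2y_3,\ \sum(x_i+y_i)=0\Big\}\subset\bP^5,
$$
where $\fS_3$ permutes the indices and $C_2$ exchanges $x$ and $y$. The map $t_i=x_i/y_i$ presents $X$ birationally as the projectivization of a $\fD_6$-vector bundle of rank $2$ over $\mathsf T$. So $X$ is $\fD_6$-birational to $\mathsf T\times\bA^1$.

The three nodes in the plane $\{x+y=0\}$ form an orbit, for which $N=C_2$. Apply Proposition~\ref{prop:three-linear}, and note that $\mathrm{Lie}(\mathsf T)$ is the only faithful two-dimensional representation of $\fD_6$.
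\end{proof}

\subsection*{Elements of order three}
Now let $N\not\subseteq\langle\nu\rangle$. After rescaling, $N$ contains the cyclic permutation $\sigma$ of $x_1,x_2,x_3$, and $q_1=q_2=q_3=q$. The subgroup $\langle\sigma\rangle$ is normal in $G$. Its fixed locus is the reduced plane cubic
$$
F=\{x^3+3qx+f=0\},
$$
whose singular points are the $\sigma$-fixed singular points of $X$.

\begin{prop}
\label{prop:three-obstruction}
In this situation, the action is linearizable if and only if $X$ has exactly five singular points. In that case $G\subseteq\fS_3\times\fS_2$.
\end{prop}

\begin{proof}
The curve $F$ has $0$, $2$, or $3$ singular points. It has two if $X$ has exactly five.

{\em $F$ is smooth.} Choose a $\langle\sigma\rangle$-equivariant resolution $Y\to X$ which is an isomorphism near $F$, and maps to $\bP^1$ with general fiber dominating the sextic Del Pezzo surface. A cyclic triple cover $F\to\bP^1$ would have three total ramification points, all over zeros of $q$. So our cover is not Galois. Hence the ordered pairs $(P_1,P_2)$ of distinct points in its fibers form an irreducible curve $T$, with two double covers $\pi_1,\pi_2\colon T\to F$. Let $\tau$ be the automorphism $(P_1,P_2)\mapsto(P_2,P_3)$, where $P_3$ is the third point.

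The sextic surface has two blowdowns to $\bP^2$. On each plane, $\sigma$ has three isolated fixed points. The line through two of them has tangent weight $1$ at one, say $P_1$, and $-1$ at the other, $P_2$. The three lines thus define a cyclic ordering of the fixed points. The two blowdowns define opposite orderings, because the monodromy of $F\to\bP^1$ preserves neither. So the total transforms of these lines form a family $\Gamma_t$ parametrized by $T$.

Two such curves have intersection number $1$ if they come from the same blowdown, and $2$ otherwise. The sum over a whole fiber of $T\to\bP^1$ acts as zero on $\rH^1(T)$. So \eqref{eqn:incidence} gives
$$
\Phi\Phi^\dagger=1+\tau+\tau^2.
$$
By \eqref{eqn:localization}, $\Phi\equiv\delta\rho_F$ with $\delta=\pi_1^*-\pi_2^*$. Since $\pi_2=\pi_1\tau$, we have $(1+\tau+\tau^2)\delta=0$. Since $\pi_{1*}\pi_2^*=-1$ on $\rH^1(F)$, we have $\delta^\dagger\delta=6$. By Lemma~\ref{lemm:cylinder}, $\langle\sigma\rangle$ is not linearizable.

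{\em $F$ is a triangle.} Some element of $3$-power order permutes its vertices cyclically. Together with $\sigma$, it generates an abelian group without fixed points.

{\em $F$ has two singular points.} They lie on a line in $F$, and together with the $p_i$ they span $\bP^4$. The standard Cremona involution at these five points takes $X$ to a quadric $Q$,
$$
a(y_1y_2+y_1y_3+y_2y_3)+(y_1+y_2+y_3)(by_4+cy_5)+dy_4y_5=0,
$$
with a monomial $G$-action that exchanges the last two coordinate points. Here $ad\ne0$, since $X$ is not a cone and has isolated singularities. As $X\not\simeq X_2$, we may scale so that $b=c=1$. Then $G\subseteq\fS_3\times\fS_2$, and $G$ fixes the line $\{(s,s,s,t,t)\}$ pointwise.

A singular point of $Q$ would lie on this line, with $st\ne0$, and would give a $G$-fixed singular point of $X$. So $Q$ is smooth. As all coefficients are nonzero, $X$ has exactly five singular points. Projection from a fixed point of $Q$ linearizes the action.
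\end{proof}

\section{Five singular points}

\begin{prop}
\label{prop:five}
Suppose that $X$ has exactly five singular points. If $G$ is not transitive on them, the action is linearizable. If $G$ is transitive, the action is linearizable if and only if $G$ does not contain $\fA_5$.
\end{prop}

\begin{proof}
In the first case there is an orbit of length $1$ or $3$, and we use projection or Section~\ref{sect:three}.

In the second case, some element $g$ of $5$-power order permutes the points cyclically. They are not coplanar, and no three are collinear. If they lay in a hyperplane, its section would be reducible. Each plane in that section is $g$-stable, and one would contain all five points. So the points span $\bP^4$.

The standard Cremona involution takes $X$ to a quadric $Q=\{\sum_{i<j}a_{ij}y_iy_j=0\}$ with a monomial $G$-action. The graph of nonzero coefficients contains a pentagon, so $G$ embeds in $\fS_5$. If $Q$ were singular, its vertex would contain an eigenvector of $g$. All coordinates of this vector are nonzero, so it would give a sixth singular point of $X$. Thus $Q$ is smooth.

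The group $C_5$ fixes a point of $Q$. For $\fD_5$ and $C_5\rtimes C_4$, the representation is a twist of the permutation representation, and these actions on smooth quadrics are linearizable by \cite[Section 6]{CTZ}. For $\fA_5$, the representation is irreducible, or a sum of irreducibles of dimensions $1$ and $4$, so there is no fixed point on $Q$. An $\fA_5$-action on a smooth quadric threefold without fixed points is not linearizable \cite[Corollary 1.4]{PZ}.
\end{proof}

\section{Cubics without planes}
\label{sect:noplanes}

\subsection*{Class groups}
The singularities of $X$ are terminal. By \cite{Pro} and \cite[Theorems 1.9 and 1.15]{KP}, restriction to a general hyperplane section $S$ identifies $\Cl(X)$ with the orthogonal complement of an irreducible root lattice in $\Pic(S)$. Planes in $X$ correspond to the lines of $S$ in this complement. Let $H$ be the hyperplane class. The root lattices $\mathsf E_6,\mathsf A_5,\mathsf D_5,\mathsf A_4,\mathsf D_4,\mathsf A_3,\mathsf A_2,\mathsf A_1$ give, in this order:
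\begin{itemize}
\item no planes, and $\Cl(X)=\bZ H$;
\item no planes, $X=\{\det M=0\}$ for a $3\times3$ matrix of linear forms, and $\Cl(X)=\bZ H\oplus\bZ\alpha$, where $H\pm\alpha$ are the classes of the cokernels of $M$ and its transpose;
\item one plane;
\item two planes, meeting in a point;
\item three planes, which form a hyperplane section and generate $\Cl(X)$;
\item five planes, which generate $\Cl(X)$ and form hyperplane sections $\Pi+\Pi_1+\Pi_2$ and $\Pi+\Pi_3+\Pi_4$, with $\Pi_i\cap\Pi_j$ a point for $i\le2<j$;
\item nine planes, in a $3\times3$ array whose rows and columns are hyperplane sections;
\item the Segre cubic.
\end{itemize}

\subsection*{Factorial cubics}

\begin{prop}
\label{prop:factorial}
If $\Cl(X)=\bZ H$, then $X$ has at most five singular points. If it has two or four and $G$ fixes none, the action is not linearizable.
\end{prop}

\begin{proof}
Apply Section~\ref{sect:two} to any two singular points. The curve $D\setminus L$ is irreducible and $X$ contains no plane, so there are at most three other singular points.

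In the second assertion, some $g\in G$ of $2$-power order exchanges the singular points in pairs. Let $\{p_1,p_2\}$ be one pair. If $q_1=0$, then also $q_2=0$ and $X$ contains a plane. So $D$ is irreducible. A singular point of $D$ on $L$ is a zero of exactly one of $q_1,q_2$, so $g$ moves it. It also moves those off $L$. Apply Proposition~\ref{prop:two}.
\end{proof}

\subsection*{Determinantal cubics}

\begin{lemm}
\label{lemm:det}
Condition {\rm(3)} of Theorem~\ref{theo:main} implies linearizability.
\end{lemm}

\begin{proof}
Write $\bP^4=\bP(V)$ with $V\subset\Hom(A,B)$. Matrices of rank one are singular points, so there are finitely many. Hence $\{(M,a):Ma=0\}\subset X\times\bP(A)$ is birational to $X$, and is generically the projectivization of a $G$-vector bundle of rank $2$ over $\bP(A)$. It remains to see that $G$ acts faithfully on $\bP(A)$.

Suppose that $g\ne1$ is scalar on $A$. Then it has a one-dimensional eigenspace $B_1\subset B$, and $V$ splits according to the eigenspaces in $B$. The summand $V\cap\Hom(A,B_1)$ consists of matrices of rank at most one, so it has dimension at most one. The determinant is then zero or reducible, a contradiction.
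\end{proof}

Now let $X$ be determinantal and without planes. The group $G$ acts on $\alpha$ by a character $\epsilon\colon G\to\{\pm1\}$. If $\epsilon=1$, then $G$ preserves the isomorphism class of the cokernel of $M$, and acts projectively on its minimal resolution. Condition (3) then holds if and only if this sheaf admits a $G$-linearization. This is also necessary for linearizability. The obstruction is the class in $\rH^2(G,\bC^\times)$ of a three-dimensional projective representation.

Apply Section~\ref{sect:two} to a pair of singular points. Then $D\setminus L$ has two components. Neither is a line, since the hyperplane section over a line would be reducible. So $D=D_1\cup D_2$ is a union of smooth conics, and $X$ has at most six singular points. On the stabilizer of the pair,
\begin{equation}
\label{eqn:epsilon}
\epsilon=\chi\chi',
\end{equation}
where $\chi'$ is the sign of the action on $\{D_1,D_2\}$.

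Put $Z=D_1\cap D_2$. If $Z$ consists of four points, then $\chi'$ is the sign of the action on $Z$. Indeed, double transpositions act trivially on the pencil of conics through $Z$, while odd permutations preserve only one smooth member.

\begin{prop}
\label{prop:det}
Let $X$ be determinantal and without planes. If all $G$-orbits in $\Sing(X)$ have even length and the action is linearizable, then {\rm(3)} holds.
\end{prop}

\begin{proof}
We must show that $\epsilon=1$. Suppose not, and replace $G$ by a Sylow $2$-subgroup, which still fixes no singular point. The locus of rank one matrices is a $G$-stable scheme of length $6$, so there is an orbit $\{p_1,p_2\}$. As in Proposition~\ref{prop:factorial}, $G$ fixes no point of $Z$. So $Z$ consists of four points or of two points of tangency.

We claim that some $g\in G^+=\ker\chi'$ has $\chi(g)=-1$ and fixes no point of $Z\setminus L$. By \eqref{eqn:epsilon}, $\chi$ is nontrivial on $G^+$. This proves the claim if $Z\subset L$. Every element of $G^+$ acts on $Z$ trivially or without fixed points, and a group is not a union of two proper subgroups. So it is enough that $G^+$ acts nontrivially on $Z$. This holds if $|Z|=4$, since a subgroup of $\fS_4$ without fixed points contains a double transposition.

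Let $|Z|=2$ and $Z\cap L=\emptyset$. We show that $G^+=G$. If some element exchanges the conics, choose affine coordinates with $Z$ at infinity, the conics given by $xy=\pm1$, and $L=\{x+y=c\}$. The element is linear and monomial, multiplies $xy$ by $-1$, and preserves $L$. So $c=0$, and it permutes the four points of $D\cap L$ cyclically. It also preserves the partition of these points into zeros of $q_1$ and of $q_2$. Hence, after renumbering, $h=(q_1+x_3a_1)(q_2+x_3a_2)$ with $a_i$ linear. But then $X$ contains the plane $\{x_1=a_2,\ x_2=a_1\}$. This proves the claim.

The element $g$ has $\epsilon(g)=-1$ and fixes no singular point. For an equivariant resolution $\widetilde X$, consider
$$
0\to P\to\Pic(\widetilde X)\to\Cl(X)\to0,
$$
where $P$ is the permutation module on the exceptional divisors. The generator of $\rH^1(\langle g\rangle,\Cl(X))=\bZ/2$ restricts to zero on $\langle g^2\rangle$, which contains the stabilizers of these divisors. By Shapiro's lemma it maps to zero in $\rH^2(\langle g\rangle,P)$. So $\rH^1(\langle g\rangle,\Pic(\widetilde X))\ne0$, a contradiction.
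\end{proof}

\section{Cubics with planes}

\subsection*{Unprojection}
Let $\Pi=\{x_4=x_5=0\}$ be a $G$-stable plane in $X=\{x_4Q_4+x_5Q_5=0\}$. As in \cite{CTZ}, $X$ is $G$-birational to
$$
X_{2,2}=\{yx_5=Q_4,\ yx_4=-Q_5\}\subset\bP^5.
$$
The inverse map is projection from the smooth $G$-fixed point $P$ where only $y$ is nonzero. The tangent space at $P$ meets $X_{2,2}$ in the finitely many lines through $P$. These are contracted to the singular points of $X$ on $\Pi$.

\begin{lemm}
\label{lemm:unprojection}
\
\begin{itemize}
\item[(a)] Condition {\rm(2)} of Theorem~\ref{theo:main} implies linearizability.
\item[(b)] If $X_{2,2}$ has a $G$-fixed singular point or a $G$-stable line, then {\rm(1)} or {\rm(2)} holds.
\item[(c)] If $X_{2,2}$ contains no plane, then its singular points lie in the vertices of at most two quadrics of the pencil.
\end{itemize}
\end{lemm}

\begin{proof}
(a) This is the construction of \cite[Lemma 1.1]{CTZ}. Let the line be $\{x_1=x_2=x_3=0\}$, and choose $Q_4,Q_5$ vanishing on it. The equations of $X_{2,2}$ are linear in $x_4,x_5$, with nonzero determinant. So the equivariant projection to $(x_1:x_2:x_3:y)$ is birational.

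(b) A singular point maps to a singular point. A $G$-stable line disjoint from the tangent space at $P$ maps to a line disjoint from $\Pi$. Any other $G$-stable line passes through $P$, or meets a line through $P$ in a $G$-fixed point. Either way we get a $G$-fixed singular point of $X$.

(c) Suppose that $s_1,s_2,s_3\in X_{2,2}$ lie in the vertices of three distinct quadrics. They are distinct, since $X$ is not a cone. They are pairwise orthogonal for the whole pencil, so their span lies in $X_{2,2}$. If it were a line, scale the vectors and the symmetric matrices $A_i$ of the quadrics so that $s_3=s_1+s_2$ and $A_3=A_1+A_2$. Then $(aA_1+bA_2)(as_1+bs_2)=0$, and $X_{2,2}$ is singular along the line, which is impossible.
\end{proof}

\subsection*{One or five planes}

\begin{prop}
\label{prop:onefive}
If $X$ contains exactly one or five planes and the action is linearizable, then {\rm(1)} or {\rm(2)} holds.
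\end{prop}

\begin{proof}
Unproject from the distinguished plane $\Pi$. A plane in $X_{2,2}$ cannot pass through $P$, and maps to a plane in $X$ other than $\Pi$. A quadric of rank at most $4$ in the pencil contains a $\bP^3$ through $P$. This $\bP^3$ meets $X_{2,2}$ in an irreducible quadric surface, smooth at $P$, which also maps onto a plane other than $\Pi$.

Suppose that $\Pi$ is the only plane. By Lemma~\ref{lemm:unprojection}(c), $X_{2,2}$ has at most two singular points. If there are two, they are vertices of different quadrics, and span a line in $X_{2,2}$. If there are none, linearizability implies the existence of a $G$-stable line \cite[Theorem 24]{HT}. In all cases Lemma~\ref{lemm:unprojection}(b) applies.

Suppose that there are five planes. The two reducible hyperplane sections give quadrics $Q,Q'$ of rank $4$ in the pencil. The planes $\Pi_1,\Pi_2$ come from the two rulings of $Q$, and $\Pi_3,\Pi_4$ from those of $Q'$. So $X_{2,2}$ contains no plane, and its singular locus is $Z\cup Z'$, where $Z=\Sing(Q)\cap Q'$ and $Z'=\Sing(Q')\cap Q$ have length two. Let $G^0\subseteq G$ be the stabilizer of $Q$.

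If $G^0$ fixes a point of $Z\cup Z'$, its $G$-orbit is a point or spans a line in $X_{2,2}$, and we are done. Suppose that $G^0$ preserves some $\Pi_i$, say $\Pi_1$. If $G\ne G^0$, the two planes in its orbit meet in a $G$-fixed singular point. If $G=G^0$, the line $\Pi_3\cap\Pi_4$ is disjoint from $\Pi_1$, or meets it in a $G$-fixed singular point.

In the remaining case $X_{2,2}$ has four nodes. A Sylow $2$-subgroup $G'\subseteq G^0$ acts nontrivially on each of the pairs $Z$, $Z'$, $\{\Pi_1,\Pi_2\}$, $\{\Pi_3,\Pi_4\}$. Let $Y$ be the blowup of the nodes. Then $\Pic(Y)$ has rank $7$. It is generated by the exceptional divisors $E_i$ and the classes $S_i$ of the four rulings, with the relation
$$
S_1+S_2+E_1+E_2=S_3+S_4+E_3+E_4.
$$
Dualizing, we get $0\to\Pic(Y)^\vee\to\bZ^8\to\bZ\to0$, where $G'$ permutes the basis of $\bZ^8$ in four orbits of length two. So $\rH^1(G',\Pic(Y)^\vee)=\bZ/2$, a contradiction.
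\end{proof}

\subsection*{Three planes}

\begin{prop}
\label{prop:threeplanes}
If $X$ contains exactly three planes and the action is linearizable, then {\rm(1)} or {\rm(2)} holds.
\end{prop}

\begin{proof}
Assume that $G$ fixes no singular point. Then all singular points lie in the hyperplane spanned by the planes $\Pi_1,\Pi_2,\Pi_3$. Otherwise there are two outside it, and the line through them meets some $\Pi_i$. The hyperplane spanned by this line and $\Pi_i$ cuts out a residual quadric singular along the line, which gives a fourth plane.

If $G$ is generated by a reflection of order two, its fixed cubic surface is smooth. For the reflections below, this surface meets $\Pi_1$ in a line and contains a line disjoint from it, so (2) holds.

\medskip
{\em Case A: the planes meet in a point.} This point is $G$-fixed, hence smooth. As in \cite[Section 7]{CTZ}, there are coordinates in which $X$ is
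$$
wt^2=xyz+w(e_1x^2+e_2y^2+e_3z^2)+w^2(b_1x+b_2y+b_3z)+aw^3.
$$
They are unique up to scaling and permuting $x,y,z$. So $G$ acts monomially, and we normalize it to fix $w$. The planes are cut out on $\{w=0\}$ by $x$, $y$, $z$. The singular points on $\Pi_2\cap\Pi_3$ are given by $t^2=e_1x^2$, and similarly on the other two lines.

Suppose that some $\sigma\in G$ of $3$-power order permutes the planes cyclically. Not all $e_i,b_i$ vanish, since $X\not\simeq X_1$. Comparing such a term with $xyz$ gives $\sigma^3=1$. After rescaling, $\sigma$ is the cyclic permutation of $x,y,z$. It fixes no singular point, which contradicts Proposition~\ref{prop:three-obstruction} for $\langle\sigma\rangle$.

Suppose that $G$ preserves $\Pi_1$ and exchanges $\Pi_2,\Pi_3$. Then we may take $e_1=1$, and $G$ exchanges the two singular points $p_1,p_2\in\Pi_2\cap\Pi_3$. Some $g$ of $2$-power order exchanges both pairs. The quartic $D$ has the form
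$$
(yz+b_1w^2)^2=4w^2R(y,z,w).
$$
It is irreducible, because the planes generate $\Cl(X)$. Its only singular points are the two points $w=yz=0$, which $g$ exchanges. This contradicts Proposition~\ref{prop:two}.

So $G$ preserves each plane, and we may take all $e_i=1$. Then $X$ is 6-nodal and $G\subseteq\langle\iota\rangle\times V$. Here $\iota$ changes the sign of $t$, and $V\simeq C_2^2$ consists of the even sign changes of $x,y,z$.

If the image of $G$ in $V$ is trivial, then $G=\langle\iota\rangle$ and (2) holds. If the image is generated by $(y,z)\mapsto(-y,-z)$, then $b_2=b_3=0$. As in \cite{CTZ}, the line
$$
t=0,\quad x=rw,\quad y=kz,\qquad r^2+b_1r+a=k^2+rk+1=0,
$$
is $G$-stable, lies in $X$, and is disjoint from $\Pi_2$.

Otherwise $G$ surjects onto $V$. Then all $b_i=0$, and $G\supseteq V$ because no node is fixed. Now $V\subset\fS_4\subset\Aut(X)$. Let $\widetilde X$ be the blowup of the nodes. We have $h^{1,2}(\widetilde X)=5-6+2=1$ by \cite{Cynk}, so the commutator subgroup $\fA_4$ acts trivially on $\rH^3(\widetilde X)$. As $\fA_4$ permutes the three involutions $c\in V$ transitively, the lattices $\Lambda_c$ coincide.

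The fixed locus of $c$ in $X$ consists of two lines and a conic, so all components of $\widetilde X^c$ are rational. By Proposition~\ref{prop:level}(1), $\Lambda_c\ne\rH^3(\widetilde X)$. Hence $V$ acts faithfully, by translations, on the curve $C$ of Lemma~\ref{lemm:IJ}. But then the three lattices $\rH^1(C/\langle c\rangle)$ are distinct, a contradiction.

\medskip
{\em Case B: the planes share a line.} This line contains exactly two singular points, which $G$ exchanges. In the notation of Section~\ref{sect:two}, $q_1=q_2=0$. Setting $x_3=1$, we write $X$ as
$$
x_1x_2=f(x_4,x_5),
$$
with $G$ acting linearly on $x_4,x_5$. Here $D=L\cup C$, where $C=\{f=0\}$ is a smooth cubic transversal to $L$.

Suppose that $G^0=\ker\chi$ is not faithful on the plane. Then $G$ has a normal subgroup of prime order generated by $\nu\colon(x_1,x_2)\mapsto(\lambda x_1,\lambda^{-1}x_2)$. On the conic bundle $Y$, the only irrational component of $Y^\nu$ is a copy of $C$. Let $\theta$ be the character of $G$ on $\rH^{1,0}(C)$. By \eqref{eqn:conic}, the only factor of $\rH^3(Y)$ has character $\theta\chi\ne\theta$. This contradicts Lemma~\ref{lemm:parity}. So $G^0$ is faithful on the plane.

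Let $g\in G\setminus G^0$ have $2$-power order. Then $g^2$ is scalar on $x_1,x_2$, and fixes the three points of $C\cap L$, so it is scalar on $x_4,x_5$. An involution in $\langle g^2\rangle$ would preserve $x_1x_2$ and change the sign of $f$, which is impossible. So $g$ is an involution. By Proposition~\ref{prop:involution} it is a reflection $\iota$, which acts trivially on the plane. This applies to every such $g$. It follows that $G=G^0\times\langle\iota\rangle$, where $G^0$ has odd order and is scalar on $x_1,x_2$. We may assume that $\iota$ exchanges $x_1$ and $x_2$.

If $h\in G^0$ is a nontrivial translation of $C$, then $h\iota$ acts on $\rH^3(Y)$ by $-1$ and $\Lambda_h\ne\rH^3(Y)$, contradicting Lemma~\ref{lemm:IJ}. So either $G=\langle\iota\rangle$ and (2) holds, or $G^0=\langle h\rangle$ has order $3$ and acts nontrivially on $\rH^{1,0}(C)$.

If $h$ is scalar on $x_4,x_5$, we may take $f=1+x_4^3+x_5^3$. The line $\{x_1=x_2=1,\ x_4+x_5=0\}$ is $G$-stable and disjoint from two of the planes, so (2) holds.

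Otherwise $h$ permutes $C\cap L$ cyclically, preserves $f$, and has eigenvalues $1,\omega^{\pm1}$ on $x_4,x_5$. Then $\iota$ fixes a smooth cubic surface, on which $h$ fixes a genus one curve. Here the Burnside obstruction of \cite[Section 2]{CTZ} applies. Indeed, a rational exceptional divisor of a blowup is a plane or a Hirzebruch surface, on which $h$ fixes only rational curves. So our surface survives in every model of a weak factorization, whereas the $\iota$-fixed divisors of $\bP^3$ are planes. This is a contradiction.
\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Condition (1) is sufficient, by projection. For (2)--(5), use Lemmas~\ref{lemm:unprojection} and~\ref{lemm:det} and Propositions~\ref{prop:three-linear} and~\ref{prop:five}.

On the Segre cubic $\{\sum x_i=\sum x_i^3=0\}$, the action is linearizable if and only if (1) or (6) holds, or $G$ is conjugate to $\langle(12),(34)(56)\rangle$ \cite{Segre}. The last group satisfies (2), with the plane $\{x_1+x_2=x_3+x_5=0\}$ and the line $\{(s,s,t,-t,-s,-s)\}$.

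Now suppose that $X$ is not the Segre cubic, the action is linearizable, and no singular point is fixed. If there is an orbit of three singular points, then (4) or (5) holds, by Proposition~\ref{prop:three-obstruction}. If there is none and $X$ has exactly five singular points, then (5) holds, by Proposition~\ref{prop:five}. Assume neither, and go through the list in Section~\ref{sect:noplanes}.

Factorial cubics are excluded by Proposition~\ref{prop:factorial}. For determinantal cubics without planes, all orbits have even length, and Proposition~\ref{prop:det} gives (3). For one, three, or five planes, Propositions~\ref{prop:onefive} and~\ref{prop:threeplanes} give (2). Two planes would meet in a $G$-fixed singular point.

Finally, a cubic with nine planes has the form
$$
x_1x_2x_3=y_1y_2y_3,\qquad\sum a_ix_i+\sum b_jy_j=0.
$$
If $a_i=b_j=0$ for some $i,j$, it is singular along a line. So we may assume that all $b_j\ne0$. If three or two of the $a_i$ vanish, we get $X_1$ or $X_2$. If exactly one vanishes, there is a unique nonnodal singular point, and it is fixed. Otherwise $X$ is 9-nodal and $G\subseteq\fS_3^2\rtimes C_2$ \cite[Section 9]{CTZ}. Some orbit of nodes has odd length, which must be $9$. So $G$ contains the cyclic permutation $\sigma$ of $x_1,x_2,x_3$. It fixes no node, which contradicts Proposition~\ref{prop:three-obstruction} for $\langle\sigma\rangle$.
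\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:nodal}]
For $s=3$ and $s=4$, use Section~\ref{sect:three} and Proposition~\ref{prop:factorial}. For three planes, Case A leaves the groups $\langle\iota\rangle$ and $\langle\iota,c\rangle$, with $c\in V$. For $s=9$, the elements of type $(1,1,1,\omega,\omega^2)$ are the cyclic permutations of the $x_i$ alone or of the $y_j$ alone. A group without them has an orbit of length $3$ and satisfies (4).

Let $s=6$ and $p=0$, so that $G\subseteq\fS_6$. Every element of $2$-power order preserves a pair of nodes, so \eqref{eqn:epsilon} shows that $\epsilon$ is the sign character. If $9$ divides $|G|$, the Sylow $3$-subgroup is not linearizable, by Proposition~\ref{prop:three-obstruction}. Otherwise it is cyclic, and $\epsilon=1$ implies (3). In that case a group with two orbits of length $3$ normalizes a diagonal $C_3\subset\fS_3\times\fS_3$, so it has $\epsilon=1$. The remaining groups are covered by Proposition~\ref{prop:det}.
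\end{proof}

\begin{rema}
\label{rema:exceptions}
Both exclusions in Theorem~\ref{theo:main} are needed. The cubic $X_2$ has five singular points and a nonlinearizable action of $C_2^2\times\fS_3$ \cite{CMTZ}. On $X_1$, the automorphisms
$$
g=(x_2,x_3,x_1,x_4,\omega x_5),\qquad h=(x_1,x_2,x_3,\omega x_4,\omega x_5)
$$
generate a group $C_3^2$ which satisfies (4) but has no fixed point.

We note two differences with the summary in the arXiv version of \cite{CMTZ}, on which our proof does not depend. First, this $C_3^2$ has no obstruction from $\rH^1$ of the Picard group: $h$ lies in a connected group, and $\langle g\rangle$ is linearizable by the proof of Proposition~\ref{prop:three-linear}. Second, bitangent conics $D_1,D_2$ give cubics of defect one with singularities $2\mathsf A_3+2\mathsf A_1$ and no plane, and these are not listed there.
\end{rema}

\end{document}
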